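\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cliff}{\mathrm{Cliff}}
\newcommand{\GL}{\mathrm{GL}}

\title[Brill--Noether loci in the Hitchin system]{\bf Brill--Noether loci in the fibres of the Hitchin system}
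\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the existence problem of Brill--Noether theory for Hitchin spectral curves of degree $n\geq 3$ over any curve $X$ of genus $g\geq 4$, and for those of degree $2$ when $X$ has Clifford index at least $2$. The pairs $(r,d)$ for which a $g^r_d$ exists are the same for all smooth spectral curves, and are given by a closed formula in terms of the gonality sequence of $X$. This follows from a sharp Clifford theorem for semistable Higgs bundles. When $X$ and the spectral curve are general, we also compute the dimension of $W^r_d$ for all $d$, provided that $r<n$ and $(n-2)(g-r-4)\geq 5$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Brief description}

A smooth spectral curve $\Sigma$ has its Jacobian as a fibre of the Hitchin system, and this paper is about the Brill--Noether loci $W^r_d(\Sigma)$ inside that fibre. We first determine which of them are non-empty. It turns out that the line bundles pulled back from the base curve, twisted by a few points, have as many sections as their degree allows. The only exceptions occur in four degrees over hyperelliptic curves. We then turn to dimensions. For a general spectral curve, and in an explicit range of values of $r$, we show that $W^r_d(\Sigma)$ exceeds its expected dimension only when the pulled-back linear series force it to.

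\subsection{Mathematical background and motivation}

Let $X$ be a smooth complex projective curve of genus $g\geq 2$ with canonical bundle $K$. Hitchin \cite{hitchin} associated to a Higgs bundle of rank $n$ on $X$ its spectral curve, a cover $\pi:\Sigma\to X$ of degree $n$ contained in the total space of $K$. When $\Sigma$ is smooth, the direct image identifies line bundles on $\Sigma$ with the Higgs bundles having this spectral curve \cite{hitchin,BNR}.

Brill--Noether theory asks, for a given curve, when the locus $W^r_d$ of line bundles of degree $d$ with more than $r$ sections is non-empty, and what its dimension is. For a general curve of genus $g$, both questions are answered by the number $\rho(g,r,d)=g-(r+1)(g-d+r)$ \cite{GH,ACGH}. Complete answers are known for few families of special curves. For smooth plane curves, the existence problem is settled by a theorem of Max Noether, proved by Ciliberto \cite{ciliberto} and Hartshorne \cite{hartshorne}. The dimensions for general curves of fixed gonality were found by Pflueger \cite{pflueger} and Jensen--Ranganathan \cite{JR}. Larson and Vemulapalli \cite{LV} treated general curves in the plane and on Hirzebruch surfaces through the splitting type of the direct image on $\PP^1$.

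Spectral curves are far from general. Their Brill--Noether theory was taken up by Nollau \cite{nollau}, whose work is the closest to ours. For Hitchin spectral curves he studies pencils, that is, the case $r=1$. He also treats spectral curves over $\PP^1$, and double covers branched along a canonical divisor. To our knowledge, neither the existence problem nor the dimension problem had been solved for Hitchin spectral curves and series of arbitrary dimension. The methods available over $\PP^1$ do not carry over directly. On a curve of genus $g\geq 2$, the number of sections of a vector bundle is not determined by discrete invariants, and the Brill--Noether theory of vector bundles on $X$ is itself unknown in general.

\subsection{Our work}

For $a\in\ZZ$, let $w(a)$ be the largest number of sections of a line bundle of degree $a$ on $X$. Knowing this function is the same as knowing the gonality sequence of $X$. Set
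\begin{equation}\label{eq Phi}
\Phi_n(d):=\sum_{j=0}^{n-1} w\left(\left\lfloor \frac{d+j}{n}\right\rfloor-j(2g-2)\right),
\end{equation}
and write $g_n=n^2(g-1)+1$ for the genus of the spectral curves. Our main result (Theorem \ref{tm existence}) is the analogue of Noether's theorem.

\begin{theorem*}
Let $g\geq 4$, and suppose that $n\geq 3$, or that $n=2$ and $\Cliff(X)\geq 2$. For every smooth spectral curve $\Sigma$ of degree $n$ and every $d\in\ZZ$,
\[
\max\left\{h^0(L)\ :\ L\in\Pic^d(\Sigma)\right\}=\Phi_n(d),
\]
with one exception. If $X$ is hyperelliptic and either $d$ or $2g_n-2-d$ belongs to $\{2n(g-1)-2,\ 2ng-2\}$, the maximum is $\Phi_n(d)+1$.
\end{theorem*}

In particular, all smooth spectral curves of degree $n$ over $X$ have the same gonality sequence. The upper bound holds for every semistable Higgs bundle, whatever its spectral curve (Theorem \ref{tm Clifford Higgs}).

As in \cite{nollau,LV}, we work with the direct image $E=\pi_*L$. Bounding sections through a Harder--Narasimhan filtration is also a familiar device, used for instance in \cite{FL,LL}. Here, consecutive slopes of $E$ differ by at most $2g-2$, and only the part of $E$ with slopes in $[0,2g-2]$ has cohomology which is not dictated by its degree. We show that nothing is gained by letting this part have rank larger than $2$, and we analyse ranks $1$ and $2$ with line bundles. This is how the answer avoids higher rank Brill--Noether theory.

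Our second result (Theorem \ref{tm dimension}) concerns dimensions. Denote by $d_r(X)$ the least degree of a $g^r_d$ on $X$.

\begin{theorem*}
Let $X$ be a general curve of genus $g$, and let $1\leq r<n$ satisfy $(n-2)(g-r-4)\geq 5$. Let $\Sigma$ be a general spectral curve of degree $n$. Then $W^r_d(\Sigma)$ is empty for $d<n\,d_r(X)$, and
\[
\dim W^r_d(\Sigma)=\max\left\{\rho(g_n,r,d),\ \ d-n\,d_r(X)+\rho\big(g,r,d_r(X)\big)\right\}
\]
for $n\,d_r(X)\leq d\leq g_n+r$.
\end{theorem*}

Some questions remain open. We do not compute the dimension outside this range, and the second theorem is false as stated for $r=g-1$ (Remark \ref{rk range}). The first theorem leaves out base curves of genus $2$ and $3$, and double covers of curves of Clifford index at most $1$. Some restriction of this kind is necessary (Remark \ref{rk genus three}).

\subsection{Structure of the paper}

Section \ref{sc preliminaries} recalls the spectral correspondence and the classical results that we use. In Section \ref{sc base} we construct line bundles with the announced number of sections (Propositions \ref{pr lower bound} and \ref{pr hyperelliptic}). In Section \ref{sc Clifford} we prove the matching upper bound and deduce the gonality sequence (Corollary \ref{co gonality}). Section \ref{sc few sections} bounds the codimension of the locus of rank $n$ bundles on $X$ with more than $r$ sections, for $r<n$ (Proposition \ref{pr codim Bun}). In Section \ref{sc dimension} we transfer this bound to the general Hitchin fibre.

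\section{Preliminaries}\label{sc preliminaries}

We work over $\CC$. Throughout, $n\geq 2$ and
\[
\gamma:=g-1,
\]
so that $\deg K=2\gamma$.

\subsection{Higgs bundles and spectral curves}

A Higgs bundle on $X$ consists of a vector bundle $E$ and a morphism $\varphi:E\to E\otimes K$. It is semistable if no $\varphi$-invariant subbundle has larger slope than $E$.

Let $\pi:|K|\to X$ be the total space of $K$, with tautological section $\lambda$. A point $b$ of the Hitchin base $\bigoplus_{i=1}^nH^0(K^i)$ defines the spectral curve
\[
\Sigma_b=\{\lambda^n+b_1\lambda^{n-1}+\dots+b_n=0\}\subset |K|,
\]
which is connected, and smooth for general $b$. Both its arithmetic genus and the dimension of the Hitchin base equal $g_n=n^2\gamma+1$. For a line bundle $A$ on $X$, the direct image of $\pi^*A|_{\Sigma_b}$ is
\begin{equation}\label{eq An}
A_{[n]}:=\bigoplus_{j=0}^{n-1}A\otimes K^{-j}.
\end{equation}

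If $\Sigma=\Sigma_b$ is smooth, then $L\mapsto(\pi_*L,\lambda)$ identifies line bundles on $\Sigma$ with Higgs bundles whose characteristic polynomial is given by $b$ \cite{BNR}. These have no proper non-zero invariant subbundles, so they are semistable. Moreover $h^i(L)=h^i(\pi_*L)$. Accordingly, we define the \emph{spectral degree} of a rank $n$ bundle $E$ as
\[
d(E):=\chi(E)+n^2\gamma,
\]
so that $d(\pi_*L)=\deg L$. The following fact is standard (see \cite{nitsure}).

\begin{lemma}\label{lm gaps}
If $(E,\varphi)$ is semistable, consecutive Harder--Narasimhan slopes of $E$ differ by at most $2\gamma$.
\end{lemma}

\begin{proof}
Let $F\subset E$ be a step of the filtration with $\mu_{\min}(F)>\mu_{\max}(E/F)+2\gamma$. Then $\Hom(F,(E/F)\otimes K)=0$, so $F$ is $\varphi$-invariant. But $\mu(F)>\mu(E)$.
\end{proof}

\subsection{Special bundles on the base curve}\label{sc special}

The function $w$ vanishes for $a<0$ and equals $a-\gamma$ for $a>2\gamma$. One has $w(0)=w(1)=1$, and
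\begin{equation}\label{eq w}
w(a)-w(a-1)\in\{0,1\},\qquad w(a)-w(2\gamma-a)=a-\gamma .
\end{equation}

Clifford's theorem for vector bundles \cite[Theorem 2.1]{BGN} states that a semistable bundle of rank $p$ and degree $e$, with $0\leq e/p\leq 2\gamma$, has at most $p+e/2$ sections. Summing over Harder--Narasimhan quotients and using Riemann--Roch, we find that a bundle $F$ of rank $p$ whose slopes all lie in $[0,2\gamma]$ satisfies
\begin{equation}\label{eq Clifford}
h^0(F)+h^1(F)\leq p(\gamma+2),\qquad h^1(F)\leq p(\gamma+1).
\end{equation}

For $g\geq 4$, the Clifford index $\Cliff(X)$ is the minimum of $g+1-h^0(B)-h^1(B)$ over the line bundles $B$ with $h^0(B)\geq 2$ and $h^1(B)\geq 2$. It vanishes exactly when $X$ is hyperelliptic.

We also use the two main theorems of Brill--Noether theory \cite[Chapter V]{ACGH}. On any smooth curve of genus $g$, if $d\leq g+r$ and $\rho(g,r,d)\geq 0$, then $W^r_d$ is non-empty of dimension at least $\rho(g,r,d)$. In particular, $w(\gamma)\geq 2$ when $g\geq 4$. On a general curve, the variety $G^s_e$ of linear series of degree $e$ and dimension $s$ is empty if $\rho(g,s,e)<0$, and has dimension $\rho(g,s,e)$ otherwise. We call a curve with this last property \emph{Brill--Noether general}.

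\section{Line bundles coming from the base curve}\label{sc base}

\subsection{Pull-backs and their modifications}

We begin with the elementary properties of the function \eqref{eq Phi}.

\begin{lemma}\label{lm Phi}
For all integers $d$ and $a$, one has the following.
\begin{enumerate}
\item\label{it increments} $\Phi_n(d)-\Phi_n(d-1)\in\{0,1\}$.
\item\label{it symmetry} $\Phi_n(d)-\Phi_n(2g_n-2-d)=d+1-g_n$.
\item\label{it attained} $\Phi_n(na)$ is the maximum of $h^0(A_{[n]})$ over $A\in\Pic^a(X)$.
\item\label{it max} $\Phi_n(na-s)=\max\{\Phi_n(na)-s,\ \Phi_n(na-n)\}$ for $0\leq s\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_j(d)=\lfloor (d+j)/n\rfloor-2j\gamma$ for the arguments in \eqref{eq Phi}. When $d$ increases by one, exactly one of them increases, and it does so by one. This gives \eqref{it increments}. Next, $a_{n-1-j}(2g_n-2-d)=2\gamma-a_j(d)$ and $\sum_j(a_j(d)-\gamma)=d-n^2\gamma$. Hence \eqref{it symmetry} follows from \eqref{eq w}.

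Clearly $h^0(A_{[n]})\leq\Phi_n(na)$ for $A\in\Pic^a(X)$. Write $a=2q\gamma+b$ with $0\leq b<2\gamma$, and choose $B\in\Pic^b(X)$ with $h^0(B)=w(b)$. If $b>0$, the degree of $B\otimes K^i$ lies outside $[0,2\gamma]$ for $i\neq 0$. If $b=0$, then $B=\Oo_X$. In both cases $h^0(B\otimes K^i)=w(b+2i\gamma)$ for all $i$, so $A=B\otimes K^q$ proves \eqref{it attained}.

Finally, put $\delta(a)=w(a)-w(a-1)$, so that
\[
\Phi_n(na-s)=\Phi_n(na)-\sum_{j=0}^{s-1}\delta(a-2j\gamma).
\]
If $\delta(b)=1$, then $b=0$ or $b\geq 2$, and in either case $\delta(b+2\gamma)=1$. Therefore the sequence $\delta(a-2j\gamma)$, $0\leq j<n$, consists of ones followed by zeros. This implies \eqref{it max}.
\end{proof}

\begin{proposition}\label{pr lower bound}
For every $d$, every smooth spectral curve $\Sigma$ of degree $n$ carries a line bundle of degree $d$ with at least $\Phi_n(d)$ sections.
\end{proposition}

\begin{proof}
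Write $d=na-s$ with $0\leq s<n$. Choose $A$ and $A'$, of degrees $a$ and $a-1$, attaining the maximum in Lemma \ref{lm Phi}\eqref{it attained}. Let $D$ and $D'$ be effective divisors on $\Sigma$ of degrees $s$ and $n-s$. Then $\pi^*A(-D)$ and $\pi^*A'(D')$ have degree $d$, and at least $\Phi_n(na)-s$ and $\Phi_n(na-n)$ sections respectively. We conclude by Lemma \ref{lm Phi}\eqref{it max}.
\end{proof}

\subsection{The hyperelliptic case}

We call an integer $d$ \emph{exceptional} if $X$ is hyperelliptic and either $d$ or $2g_n-2-d$ belongs to $\{2n\gamma-2,\ 2ng-2\}$.

Suppose that $X$ is hyperelliptic, $g\geq 4$ and $n\geq 3$. Directly from the definition,
\[
\Phi_n(2n\gamma)=g+1,\quad \Phi_n(2n\gamma-n)=g-1,\quad \Phi_n(2ng)=g+3,\quad \Phi_n(2ng-n)=g+1.
\]
Let $(d_0,u)$ be either of the pairs
\begin{equation}\label{eq exceptional pairs}
(2n\gamma-2,\ g),\qquad (2ng-2,\ g+2).
\end{equation}
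Lemma \ref{lm Phi}\eqref{it max} then gives
\begin{equation}\label{eq Phi near exceptional}
\Phi_n(d_0-1)=\Phi_n(d_0)=u-1,\qquad \Phi_n(d_0+1)=u.
\end{equation}

\begin{proposition}\label{pr hyperelliptic}
Let $g\geq 4$ and $n\geq 3$, and let $d$ be exceptional. Every smooth spectral curve $\Sigma$ of degree $n$ carries a line bundle of degree $d$ with at least $\Phi_n(d)+1$ sections.
\end{proposition}

\begin{proof}
By Serre duality and Lemma \ref{lm Phi}\eqref{it symmetry}, it suffices to treat the two degrees $d_0$ in \eqref{eq exceptional pairs}. Let $f:X\to\PP^1$ be the double cover and $H=f^*\Oo(1)$, so that $K\cong H^\gamma$. Then $|K|=X\times_{\PP^1}T$, where $T$ is the total space of $\Oo_{\PP^1}(\gamma)$.

We claim that $\Sigma\to T$ is not a closed embedding. Otherwise, its image would be defined by a monic polynomial of degree $2n$ in the fibre coordinate. The direct image of $\Oo_\Sigma$ on $\PP^1$ would be $\bigoplus_{j=0}^{2n-1}\Oo(-j\gamma)$, so that
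\[
-n^2\gamma=\chi(\Oo_\Sigma)=2n-n(2n-1)\gamma .
\]
This says $(n-1)\gamma=2$, which is false. Hence some effective divisor $D\subset\Sigma$ of degree $2$ is mapped, as a scheme, to a reduced point of $T$.

Let $e\in\{g-1,g\}$. By \eqref{eq An},
\[
H^0(\Sigma,\pi^*H^e)=H^0(H^e)\oplus\lambda\, H^0(H^{e-\gamma}),
\]
of dimension $g+1$ and $g+3$ respectively. All sections of $H^i$ with $i\leq g$ come from $\PP^1$, so all sections of $\pi^*H^e$ come from $T$. Thus $D$ imposes at most one condition on them. The line bundle $\pi^*H^e(-D)$ has degree $d_0$ and at least $u=\Phi_n(d_0)+1$ sections.
\end{proof}

\section{A Clifford theorem for Higgs bundles}\label{sc Clifford}

In this section we show that the line bundles just constructed are optimal. We work under the following hypothesis.

\begin{assumption}\label{assumption}
One has $g\geq 4$, and either $n\geq 3$, or $n=2$ and $\Cliff(X)\geq 2$.
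\end{assumption}

\subsection{The special part of the Harder--Narasimhan filtration}

We say that a line bundle $A$ \emph{dominates} a rank $n$ bundle $E$ if
\[
h^0(E)\leq h^0(A_{[n]})\qquad\textnormal{and}\qquad h^1(E)\leq h^1(A_{[n]}).
\]

\begin{lemma}\label{lm domination}
If some line bundle dominates $E$, then $h^0(E)\leq\Phi_n(d(E))$.
\end{lemma}

\begin{proof}
Let $d=d(E)$, and let $a$ be the degree of a dominating line bundle $A$. If $d\geq na$, then $h^0(E)\leq\Phi_n(na)\leq\Phi_n(d)$. If $d<na$, the inequality for $h^1$ gives
\[
h^0(E)\leq h^0(A_{[n]})-(na-d)\leq\Phi_n(na)-(na-d)\leq\Phi_n(d).
\]
In both cases we used Lemma \ref{lm Phi}\eqref{it increments} and \eqref{it attained}.
\end{proof}

Two families of line bundles will be enough. For $1\leq q\leq n-1$ and $A=K^q$, one has
\begin{equation}\label{eq test K}
h^0(A_{[n]})=q^2\gamma+2,\qquad h^1(A_{[n]})=(n-q)^2\gamma+2.
\end{equation}
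More generally, let $B$ be a line bundle of degree $b$, let $q,q'\geq 0$ satisfy $q+q'=n-1$, and put $A=B\otimes K^q$. Apply $h^0\geq\chi$ to the summands $B\otimes K^i$ with $i>0$, and $h^1\geq-\chi$ to those with $i<0$. We obtain
\begin{equation}\label{eq test B}
h^0(A_{[n]})\geq q^2\gamma+qb+h^0(B),\qquad h^1(A_{[n]})\geq q'^2\gamma+q'(2\gamma-b)+h^1(B).
\end{equation}

From now on, $(E,\varphi)$ is a semistable Higgs bundle of rank $n$. We group the Harder--Narasimhan quotients of $E$ into three subquotients $E_+$, $E_0$ and $E_-$, whose slopes lie in $(2\gamma,\infty)$, $[0,2\gamma]$ and $(-\infty,0)$ respectively. Let $m$, $p$ and $m'$ be their ranks. We call $E_0$ the \emph{special part}. If $p>0$, we set
\[
\alpha=\mu_{\max}(E_0),\qquad\beta=\mu_{\min}(E_0),\qquad x=h^0(E_0),\qquad y=h^1(E_0).
\]

\begin{lemma}\label{lm outer}
If $p>0$, then
\begin{equation}\label{eq outer}
h^0(E)\leq m^2\gamma+m\alpha+x,\qquad h^1(E)\leq m'^2\gamma+m'(2\gamma-\beta)+y.
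\end{equation}
\end{lemma}

\begin{proof}
Since $h^0(E_-)=h^1(E_+)=0$, we have $h^0(E)\leq\chi(E_+)+x$. List the $m$ slopes of $E_+$ in increasing order, with multiplicities. By Lemma \ref{lm gaps}, the $i$-th one is at most $\alpha+2i\gamma$. Therefore
\[
\chi(E_+)\leq\sum_{i=1}^m(\alpha+2i\gamma-\gamma)=m^2\gamma+m\alpha .
\]
The second inequality is the first one for $E^\vee\otimes K$.
\end{proof}

\begin{remark}\label{rk duality}
The bundle $E^\vee\otimes K$ also underlies a semistable Higgs bundle. Passing to it exchanges $h^0$ with $h^1$, and $(m,\alpha,x)$ with $(m',2\gamma-\beta,y)$. Moreover, $A$ dominates $E$ if and only if $A^{-1}\otimes K^n$ dominates $E^\vee\otimes K$. When looking for a dominating line bundle, we may therefore assume $x\leq y$.
\end{remark}

\begin{proposition}\label{pr p not two}
Let $g\geq 4$. If $p\neq 2$, then some line bundle dominates $E$.
\end{proposition}

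\begin{proof}
If $p=0$, Lemma \ref{lm gaps} forces $E=E_+$ or $E=E_-$. Then $h^1(E)=0$ or $h^0(E)=0$, and any $A$ of sufficiently positive, respectively negative, degree works. If $p=1$, then $E_0$ is a line bundle of degree $\alpha=\beta$. Comparing \eqref{eq test B} with \eqref{eq outer}, we see that $E_0\otimes K^m$ dominates $E$.

Let $p\geq 3$, and assume $x\leq y$. Recall that $\gamma\geq 3$. By \eqref{eq outer}, it suffices to find $A$ such that
\begin{equation}\label{eq goal}
h^0(A_{[n]})\geq (m^2+2m)\gamma+x,\qquad h^1(A_{[n]})\geq (m'^2+2m')\gamma+y.
\end{equation}
By \eqref{eq test K}, for $1\leq i\leq p-1$ the line bundle $K^{m+i}$ satisfies \eqref{eq goal} as soon as
\begin{equation}\label{eq corner}
x\leq i^2\gamma+2,\qquad y\leq (p-i)^2\gamma+2.
\end{equation}
We distinguish three cases, using \eqref{eq Clifford} in each of them.

Suppose first that $x\leq\gamma+2$. Since $(p-1)^2-p\geq p-2$, we have $y\leq p(\gamma+1)\leq(p-1)^2\gamma+2$. Hence \eqref{eq corner} holds with $i=1$.

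Suppose next that $x\geq\gamma+3$ and $p\geq 4$, and take $i=\lfloor p/2\rfloor$. As $i^2\geq p-1$,
\[
x\leq\frac{p}{2}(\gamma+2)\leq(p-1)\gamma+2\leq i^2\gamma+2 .
\]
Furthermore, $\frac{(p-2)^2}{4}\gamma\geq\frac34(p-2)^2\geq 2p-5$ for $p\geq 4$, so that
\[
y\leq p(\gamma+2)-(\gamma+3)\leq\frac{p^2}{4}\gamma+2\leq(p-i)^2\gamma+2 .
\]
Thus \eqref{eq corner} holds again.

Finally, suppose that $x\geq\gamma+3$ and $p=3$. Put $b=x-\gamma-1$. From $x\leq y$ and $x+y\leq 3\gamma+6$ we get
\[
2\leq b\leq\lfloor\gamma/2\rfloor+2\leq\gamma,\qquad y\leq 2\gamma+5-b .
\]
Let $B$ be an effective line bundle of degree $b$ and $A=B\otimes K^{m+1}$. By \eqref{eq test B}, the first inequality of \eqref{eq goal} holds, and the second one holds if $y\leq 3\gamma-b+h^1(B)$. So it is enough to have $h^1(B)\geq 5-\gamma$. Since $h^1(B)\geq\gamma+1-b\geq 1$, this is automatic unless $\gamma=b=3$. In that case we choose $B$ with $h^1(B)=h^0(B)\geq 2$, which is possible because $w(\gamma)\geq 2$.
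\end{proof}

\subsection{Special parts of rank two}

The remaining case is where the geometry of $X$ enters.

\begin{lemma}\label{lm Clifford index}
Let $g\geq 4$ and $p=2$. If $3\leq x\leq y$ and $y\geq g+2$, then $\Cliff(X)\leq 2g+2-x-y$.
\end{lemma}

\begin{proof}
A non-zero section of $E_0$ spans a line subbundle $B_1$ of non-negative degree. The quotient $B_2$ has degree at least $\beta\geq 0$. Since $\deg E_0=x-y+2\gamma\leq 2\gamma$, both degrees lie in $[0,2\gamma]$. By \eqref{eq Clifford}, the numbers $c_i=g+1-h^0(B_i)-h^1(B_i)$ are non-negative and $h^1(B_i)\leq g$. The long exact sequence gives $c_1+c_2\leq 2g+2-x-y$. It also shows that $h^1(B_i)\geq y-g\geq 2$ for both $i$, and that $h^0(B_i)\geq 2$ for some $i$. For this $i$, we have $\Cliff(X)\leq c_i$.
\end{proof}

\begin{proposition}\label{pr p two}
Suppose that Assumption \ref{assumption} holds, that $p=2$ and that $x\leq y$. If no line bundle dominates $E$, then $X$ is hyperelliptic, $n\geq 3$, and one of the following holds:
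\begin{enumerate}
\item\label{it first exception} $h^0(E)\leq g$ and $h^1(E)\leq(n-1)^2\gamma+3$;
\item\label{it second exception} $h^1(E)\leq g+2$ and $h^0(E)\leq(n-1)^2\gamma-2n+5$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $y\leq g+1$, then $K^{m+1}$ dominates $E$ by \eqref{eq test K} and \eqref{eq outer}. In view of \eqref{eq Clifford}, we may therefore write
\[
y=g+1+t,\qquad x=g+1-t-\epsilon,\qquad\textnormal{with } t\geq 1,\ \epsilon\geq 0 .
\]
As $\alpha+\beta=\deg E_0=2\gamma-2t-\epsilon$ and $\beta\geq 0$, the inequalities \eqref{eq outer} give
\begin{equation}\label{eq rank two bounds}
\begin{aligned}
h^0(E)&\leq m^2\gamma+m(2\gamma-2t-\epsilon)+g+1-t-\epsilon,\\
h^1(E)&\leq(m'^2+2m')\gamma+g+1+t.
\end{aligned}
\end{equation}

Let $D$ be a divisor of degree $j$ on $X$ with $h^0(\Oo_X(D))\geq 1+\delta$, where $\delta\in\{0,1\}$. Apply \eqref{eq test B} with $B=K(-D)$, $q=m$ and $q'=m'+1$. For $A=K^{m+1}(-D)$ this yields
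\begin{align*}
h^0(A_{[n]})&\geq m^2\gamma+m(2\gamma-j)+g-j+\delta,\\
h^1(A_{[n]})&\geq(m'^2+2m')\gamma+g+(m'+1)j+\delta.
\end{align*}
Hence $A$ dominates $E$ whenever
\begin{equation}\label{eq conditions}
m(2t+\epsilon-j)+t+\epsilon+\delta-j\geq 1\qquad\textnormal{and}\qquad (m'+1)j+\delta\geq t+1 .
\end{equation}
With $\delta=0$, every $j\geq 0$ is available. If $\epsilon\geq 2$, then $j=t+1$ satisfies \eqref{eq conditions}. So $\epsilon\leq 1$.

Suppose that $n=2$. Then $E=E_0$ and $\Cliff(X)\geq 2>\epsilon$, so $x\leq 2$ by Lemma \ref{lm Clifford index}. Also $y\leq 2g$. A line bundle $A$ of degree $\gamma$ with $h^0(A)\geq 2$ has $h^1(A_{[2]})\geq 2+2\gamma=2g$. It thus dominates $E$, contrary to our hypothesis.

Therefore $n\geq 3$, that is, $m+m'\geq 1$. One checks directly that \eqref{eq conditions} holds with $\delta=0$ in each of the following cases.
\[
\begin{array}{l|c}
\textnormal{case} & j\\ \hline
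\epsilon=1,\ m\geq 1 & t+1\\
\epsilon=1,\ m=0 & t\\
\epsilon=0,\ m\geq 1,\ m'\geq 1 & t\\
\epsilon=0,\ m'=0,\ t\geq 3 & t+1\\
\epsilon=0,\ m=0,\ t\geq 3 & t-1
\end{array}
\]
We are left with $\epsilon=0$, $mm'=0$ and $t\leq 2$. Then $x\geq g-1\geq 3$, and Lemma \ref{lm Clifford index} shows that $X$ is hyperelliptic. We can now also take $(j,\delta)=(2,1)$, which satisfies \eqref{eq conditions} when $t=2$. So $t=1$. The inequalities \eqref{eq rank two bounds} become \eqref{it first exception} when $(m,m')=(0,n-2)$, and \eqref{it second exception} when $(m,m')=(n-2,0)$.
\end{proof}

\subsection{The existence theorem}

Set $\Psi_n(d)=\Phi_n(d)+1$ if $d$ is exceptional, and $\Psi_n(d)=\Phi_n(d)$ otherwise.

\begin{theorem}\label{tm Clifford Higgs}
Under Assumption \ref{assumption}, every semistable Higgs bundle $(E,\varphi)$ of rank $n$ satisfies
\[
h^0(E)\leq\Psi_n(d(E)).
\]
\end{theorem}

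\begin{proof}
By Lemma \ref{lm Phi}\eqref{it symmetry}, the statement is unchanged when $E$ is replaced by $E^\vee\otimes K$. By Lemma \ref{lm domination} and Proposition \ref{pr p not two}, we only need to consider the two cases of Proposition \ref{pr p two}. In the second one, we replace $E$ by $E^\vee\otimes K$. Then, for one of the pairs $(d_0,u)$ in \eqref{eq exceptional pairs},
\[
h^0(E)\leq u,\qquad h^1(E)\leq u-d_0+n^2\gamma .
\]
Writing $d=d(E)$, this means that $h^0(E)\leq\min\{u,\ u-d_0+d\}$. We now use \eqref{eq Phi near exceptional} and Lemma \ref{lm Phi}\eqref{it increments}. If $d>d_0$, then $u\leq\Phi_n(d)$. If $d=d_0$, then $u=\Psi_n(d)$. If $d<d_0$, then
\[
u-d_0+d=\Phi_n(d_0-1)-(d_0-1-d)\leq\Phi_n(d).\qedhere
\]
\end{proof}

\begin{theorem}\label{tm existence}
Under Assumption \ref{assumption}, let $\Sigma$ be any smooth spectral curve of degree $n$ over $X$. For $r\geq 0$, the locus $W^r_d(\Sigma)$ is non-empty if and only if $r<\Psi_n(d)$.
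\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{tm Clifford Higgs}, applied to $\pi_*L$. It is sufficient by Propositions \ref{pr lower bound} and \ref{pr hyperelliptic}.
\end{proof}

\begin{corollary}\label{co gonality}
In the situation of Theorem \ref{tm existence}, the gonality sequence of $\Sigma$ depends only on $n$ and on the gonality sequence of $X$. One has
\[
d_r(\Sigma)=n\,d_r(X)\qquad\textnormal{for } 1\leq r\leq g-2 .
\]
If $X$ is not hyperelliptic, then for every $r\geq 1$,
\[
d_r(\Sigma)=na-\Phi_n(na)+r+1,
\]
where $a$ is the least integer such that $\Phi_n(na)=\sum_{j=0}^{n-1}w(a-2j\gamma)$ exceeds $r$.
\end{corollary}

\begin{proof}
By Lemma \ref{lm Phi}\eqref{it max}, the least $d$ with $\Phi_n(d)>r$ is $na-\Phi_n(na)+r+1$. If $r\leq g-2$, then $a=d_r(X)<2\gamma$ and $\Phi_n(na)=w(a)=r+1$. Exceptional degrees play no role in this range, since they are all at least $2n\gamma-2>na$.
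\end{proof}

\begin{remark}\label{rk slope}
For non-hyperelliptic $X$, the next three terms are
\[
d_{g-1}(\Sigma)=2n\gamma-1,\qquad d_g(\Sigma)=2n\gamma,\qquad d_{g+1}(\Sigma)=2ng .
\]
Hence $d_g(\Sigma)/g<d_{g+1}(\Sigma)/(g+1)$. So each of these curves violates the slope inequality for gonality sequences studied by Lange and Martens \cite{LM}.
\end{remark}

\begin{remark}\label{rk genus three}
Assumption \ref{assumption} cannot be dropped altogether. Let $X$ be a smooth plane quartic and $n=2$. Every quadratic differential on $X$ is a ternary quadratic form in the abelian differentials, so it is the determinant of a traceless Higgs field on $\Oo_X^{\oplus 2}$. The smooth spectral curves obtained in this way carry a $g^1_4$, whereas $\Phi_2(4)=w(2)=1$.
\end{remark}

\section{Vector bundles with few sections}\label{sc few sections}

In the rest of the paper, $X$ is Brill--Noether general and $1\leq r<n$. We abbreviate
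\[
v=r+1,\qquad e_s=d_s(X)=s+\left\lceil\frac{sg}{s+1}\right\rceil,\qquad\rho_r=\rho(g,r,e_r).
\]
Then
\begin{equation}\label{eq rho r}
0\leq\rho_r\leq r,\qquad v\,e_r=r(v+g)+\rho_r,
\end{equation}
and, for $1\leq s<r$,
\begin{equation}\label{eq slopes}
\frac{e_s}{s}\geq 1+\frac{g}{s+1}\geq 1+\frac gr\geq\frac{e_r}{r}.
\end{equation}

Let $\Bun(c)$ be the stack of rank $n$ bundles $E$ on $X$ with $\chi(E)=-c$. It is smooth of dimension $n^2\gamma$. We shall compare the codimension of the locus $h^0(E)\geq v$ with the two numbers
\begin{equation}\label{eq N and P}
N(c):=v(v+c),\qquad P(c):=c+1+ne_r-\rho_r .
\end{equation}
The first is the expected codimension. The second is the expected codimension of the bundles containing a line bundle of $W^r_{e_r}(X)$. By \eqref{eq rho r},
\begin{equation}\label{eq difference}
P(c)-N(c)=(n-v)e_r-r(c-\gamma).
\end{equation}

We classify bundles by the subsheaf that their sections generate. Let $\Qq_{k,e}$ be the scheme of locally free quotients $\CC^v\otimes\Oo_X\to F$, of rank $k$ and degree $e$, such that $\CC^v\to H^0(F)$ is injective. For $k=v$, it is a point if $e=0$ and is empty otherwise.

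\begin{lemma}\label{lm Quot}
Let $1\leq k<v$ and $s=v-k$. If $\Qq_{k,e}$ is non-empty, then $e\geq e_s$ and
\[
\dim\Qq_{k,e}\leq ve-s\gamma .
\]
\end{lemma}

\begin{proof}
On a curve, $k-1$ general sections from a generating space of a rank $k$ bundle span a subbundle. Hence it suffices to bound the open subset where a fixed subspace $U\subset\CC^v$ of dimension $k-1$ does so. Choose a complement $V'$, of dimension $s+1$.

The quotient $A=F/(U\otimes\Oo_X)$ is a line bundle of degree $e$ generated by $V'$. The map $V'\to H^0(A)$ is injective, because the kernel of $H^0(F)\to H^0(A)$ is $U$. Thus $e\geq e_s$, and the quotients $V'\otimes\Oo_X\to A$ form a family of dimension at most
\[
\rho(g,s,e)+(s+1)^2-1=(s+1)e-s\gamma .
\]

Fix such a quotient, and let $M$ be its kernel. The kernel of $\CC^v\otimes\Oo_X\to F$ is the graph of a morphism $M\to U\otimes\Oo_X$, so it depends on at most $(k-1)h^0(M^\vee)$ parameters. From the sequence
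\[
0\longrightarrow A^{-1}\longrightarrow V'^\vee\otimes\Oo_X\longrightarrow M^\vee\longrightarrow 0
\]
and Serre duality, $h^0(M^\vee)-(s+1)$ is the corank of the multiplication map
\[
V'\otimes H^0(K)\longrightarrow H^0(A\otimes K).
\]
This map is injective on each factor. By Hopf's lemma \cite[Chapter III]{ACGH}, its rank is at least $s+g$. As $h^0(A\otimes K)=e+g-1$, we get $h^0(M^\vee)\leq e$. Adding up gives $(s+k)e-s\gamma$.
\end{proof}

\begin{proposition}\label{pr codim Bun}
For every $c$, the locus of bundles with $h^0(E)\geq v$ has codimension at least $\min\{N(c),P(c)\}$ in $\Bun(c)$.
\end{proposition}

\begin{proof}
Let $\Yy_{k,e}$ be the stack parametrizing a point $F$ of $\Qq_{k,e}$ together with an exact sequence
\[
0\longrightarrow F\longrightarrow E\longrightarrow Q\longrightarrow 0,
\]
where $E\in\Bun(c)$ and $Q$ is a coherent sheaf. Our locus is the union of the images of the countably many maps $\Yy_{k,e}\to\Bun(c)$.

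The stack of coherent sheaves with the rank and degree of $Q$ is smooth of dimension $-\chi(Q,Q)$. For fixed $F$ and $Q$, the stack of extensions has dimension $-\chi(Q,F)$ (see, for instance, \cite[Appendix]{hoffmann}). Therefore
\[
\dim\Yy_{k,e}\leq\dim\Qq_{k,e}-\chi(Q,E).
\]
The fibre of $\Yy_{k,e}$ over $E$ is a $\GL(v,\CC)$-invariant subscheme of the space of injective maps $\CC^v\to H^0(E)$. So it has dimension at least $v^2$ at each of its points. Since $\dim\Bun(c)=-\chi(E,E)$, the codimension of the image is at least
\[
C_{k,e}:=-\chi(F,E)+v^2-\dim\Qq_{k,e}=kc+ne+v^2-\dim\Qq_{k,e}.
\]

For $k=v$ this equals $N(c)$. For $k<v$, put $s=v-k\leq r$. We apply Lemma \ref{lm Quot}, then $n\geq v$ together with \eqref{eq slopes}, and finally \eqref{eq difference}:
\begin{align*}
C_{k,e}&\geq N(c)+(n-v)e-s(c-\gamma)\\
&\geq N(c)+\frac sr\big((n-v)e_r-r(c-\gamma)\big)\\
&=\Big(1-\frac sr\Big)N(c)+\frac sr\,P(c).
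\end{align*}
This is a convex combination of $N(c)$ and $P(c)$, and the result follows.
\end{proof}

\section{Dimension in the general Hitchin fibre}\label{sc dimension}

\subsection{Non-simple bundles}

Let $\Mm(c)$ be the stack of Higgs bundles $(E,\varphi)$ with $E\in\Bun(c)$ and smooth spectral curve. It is the relative Picard stack of degree
\[
d=g_n-1-c
\]
over a dense open subset of the Hitchin base, and its dimension is $2g_n-1=2n^2\gamma+1$. By Riemann--Roch and Serre duality,
\begin{equation}\label{eq Higgs fields}
\dim\Hom(E,E\otimes K)=n^2\gamma+\dim\End(E).
\end{equation}
Hence $\Mm(c)\to\Bun(c)$ is smooth over the simple bundles.

To control the other bundles, we use a theorem of Biswas, Dhillon and Hoffmann \cite[Section 6]{BDH}. Consider the stack of pairs $(E,\psi)$, where $\psi$ is a nilpotent endomorphism of a coherent sheaf $E$ on $X$. Its stratum on which the sheaves $\mathrm{im}\,\psi^{i-1}/\mathrm{im}\,\psi^i$ have prescribed degrees and ranks $r_i$ has dimension $\gamma\sum_i r_i^2$.

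\begin{lemma}\label{lm non simple}
The locus where $E$ is not simple has codimension at least $2(n-1)\gamma-1$ in $\Mm(c)$.
\end{lemma}

\begin{proof}
Stratify $\Bun(c)$ by $\dim\End(E)$. When $E$ is not simple, the non-scalar endomorphisms are dense in $\End(E)$. By \eqref{eq Higgs fields}, our locus therefore has dimension at most $n^2\gamma+\Delta$, where $\Delta$ is the dimension of the stack of pairs $(E,\psi)$ with $\psi\in\End(E)$ not a scalar.

Suppose that $\psi$ has $u$ distinct eigenvalues, and decompose $E$ into generalized eigenbundles. By the theorem just quoted, the corresponding strata have dimension at most $u+\gamma\sum_{i=1}^\ell r_i^2$. Here $r_1,\dots,r_\ell$ are positive integers with sum $n$, and $\ell\geq\max\{u,2\}$. This dimension is at most
\[
\ell+\gamma\big((n-\ell+1)^2+\ell-1\big),
\]
which is a decreasing function of $\ell$ for $2\leq\ell\leq n$. So $\Delta\leq 2+\gamma((n-1)^2+1)$, and the codimension is at least $n^2\gamma+1-\Delta\geq 2(n-1)\gamma-1$.
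\end{proof}

\begin{proposition}\label{pr codim fibre}
Fix $c$, and let $d=g_n-1-c$. For a general spectral curve $\Sigma$ of degree $n$, the codimension of $W^r_d(\Sigma)$ in $\Pic^d(\Sigma)$ is at least
\[
\min\{N(c),\ P(c),\ 2(n-1)\gamma-1\}.
\]
\end{proposition}

\begin{proof}
The closed substack $\{h^0(E)\geq v\}$ of $\Mm(c)$ has at least this codimension. Over the simple bundles this follows from Proposition \ref{pr codim Bun}, and elsewhere from Lemma \ref{lm non simple}. The same bound then holds in a general fibre of the Hitchin map.
\end{proof}

\subsection{The dimension theorem}

Proposition \ref{pr codim fibre} loses its strength when $c$ is large. We shall only apply it until $N(c)$ overtakes $P(c)$. From there on, we use the following standard observation.

\begin{lemma}\label{lm adding points}
Let $\Sigma$ be a smooth curve, and $Z\subsetneq\Pic^d(\Sigma)$ a non-empty irreducible closed subset. Then $Z+\Sigma=\{L(z):L\in Z,\ z\in\Sigma\}$ has dimension $\dim Z+1$.
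\end{lemma}

\begin{proof}
Otherwise all the translates $Z+z$ coincide. Then $Z$ is invariant under the differences $z-z'$, which generate the Jacobian.
\end{proof}

\begin{theorem}\label{tm dimension}
Let $X$ be Brill--Noether general of genus $g$, and let $1\leq r<n$ satisfy
\begin{equation}\label{eq range}
(n-2)(g-r-4)\geq 5 .
\end{equation}
Let $\Sigma$ be a general spectral curve of degree $n$. If $d<ne_r$, then $W^r_d(\Sigma)$ is empty. If $ne_r\leq d\leq g_n+r$, then
\[
\dim W^r_d(\Sigma)=\max\{\rho(g_n,r,d),\ d-ne_r+\rho_r\}.
\]
\end{theorem}

\begin{proof}
Condition \eqref{eq range} implies $n\geq 3$ and $g\geq r+5$. So the first assertion follows from Corollary \ref{co gonality}. Let $ne_r\leq d\leq g_n+r$ and $c=g_n-1-d\geq-v$. The two numbers in the statement are $g_n-N(c)$ and $g_n-P(c)$.

We first show that both are lower bounds. For $\rho(g_n,r,d)$, this was recalled in Section \ref{sc special}. For the other one, note that $W^r_d(\Sigma)$ contains the line bundles $\pi^*A(D)$, with $A\in W^r_{e_r}(X)$ and $D$ effective of degree $d-ne_r$. The locus $W^r_{e_r}(X)$ has dimension $\rho_r$, the map $\pi^*$ is finite, and $d-ne_r+\rho_r\leq g_n$. By Lemma \ref{lm adding points}, these line bundles form a family of dimension $d-ne_r+\rho_r$.

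We turn to the upper bound. By \eqref{eq difference}, the affine functions $N$ and $P$ agree at
\[
c_0=\gamma+\frac{(n-v)e_r}{r},
\]
and $P(c)\leq N(c)$ for $c\geq c_0$. Using \eqref{eq rho r}, we find
\[
P(c_0)=v(v+\gamma)+(n-v)\frac{v\,e_r}{r}\leq v(v+g-1)+(n-v)(v+g+1)=n(g+r+2)-2r-2 .
\]
Put $c_1=\lceil c_0\rceil$. Since $P(c_1)$ is an integer smaller than $P(c_0)+1$,
\[
P(c_1)\leq n(g+r+2)-2r-2\leq 2(n-1)\gamma-1,
\]
where the last inequality is a rearrangement of \eqref{eq range}.

For $-v\leq c\leq c_1$, we thus have $P(c)\leq 2(n-1)\gamma-1$. Choose $\Sigma$ so that Proposition \ref{pr codim fibre} applies to these finitely many values of $c$. For each of them, $W^r_d(\Sigma)$ has codimension at least $\min\{N(c),P(c)\}$, as required.

Finally, let $c>c_1$, and put $d'=g_n-1-c_1$. We have just seen that $W^r_{d'}(\Sigma)$ has codimension at least $P(c_1)>0$. Adding any $c-c_1$ points to a line bundle in $W^r_d(\Sigma)$ produces one in $W^r_{d'}(\Sigma)$. By Lemma \ref{lm adding points},
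\[
\dim W^r_d(\Sigma)\leq g_n-P(c_1)-(c-c_1)=g_n-P(c).\qedhere
\]
\end{proof}

\begin{remark}\label{rk range}
We do not know whether \eqref{eq range} is optimal, but it cannot be relaxed beyond $r\leq g-2$. Indeed, $e_{g-1}=2\gamma$, while Remark \ref{rk slope} shows that $W^{g-1}_d(\Sigma)$ is already non-empty for $d=2n\gamma-1$. The hypothesis $r<n$ is used in Proposition \ref{pr codim Bun}, where it makes the coefficient $n-v$ of the degree $e$ non-negative.
\end{remark}

\end{document}
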